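\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\begin{document}

\title{Formal GAGA for minimal models}
\author{Claude}
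\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be smooth and projective, with semiample canonical bundle, over a complete local Noetherian ring of residue characteristic zero, and let $X_n$ be the $n$th thickening of the closed fiber. We prove that the N\'eron-Severi group is, up to finite index, the only obstruction to extending automorphisms of $X_0$ to $X$. We also prove that if $Y$ is a second family and $n$ is large, then every isomorphism $X_n\to Y_n$ extends to an isomorphism $X\to Y$. Both results rest on an infinitesimal Torelli theorem which holds for every smooth projective variety with semiample canonical bundle. In positive and mixed characteristic the thickenings need not determine $X$, and for finite residue fields we characterize when they do.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

How much of a family of varieties can be seen in one infinitesimal neighborhood of a fiber? Let $(A,\m,k)$ be a complete local Noetherian ring. By a \emph{family} we mean a smooth projective $A$-scheme $X$ with geometrically connected fibers of positive dimension. We write $A_n=A/\m^{n+1}$ and $X_n=X\otimes_AA_n$. For two families, Grothendieck's existence theorem \cite[5.4.1]{EGA} gives
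\begin{equation}
\label{eqn.isom}
\Isom_A(X,Y)\xrightarrow{\sim}\varprojlim\Isom_{A_n}(X_n,Y_n).
\end{equation}
This does not say which isomorphisms $X_0\to Y_0$ extend. It does not even say that $X\cong Y$ when $X_n\cong Y_n$ for every $n$, since these isomorphisms need not be compatible.

For $\mathbb{G}_m$-gerbes the corresponding question goes back to Grothendieck, and it was settled by Kresch and Mathur \cite{KM}. It is governed by the Mittag-Leffler property for $(\Pic(X_n))$. They prove that this property always holds in characteristic zero, and that in residue characteristic $p$ it holds for a family exactly when the N\'eron-Severi rank does not jump. Here we treat the non-abelian problem, in which $\Pic$ is replaced by $\Aut$. The difficulty is that $\Aut(X_0)$ may have infinitely many components, so that approximation theorems do not apply, and that it acts non-linearly on the deformations of $X_0$.

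Write $\NS(X/A)$ for the image of $\Pic(X)$ in $\NS(X_0)$. An automorphism of $X_0$ which extends to $X$ must preserve this subgroup. Our main result says that for minimal models there is essentially no other condition.

\begin{Theorem}
\label{main}
Suppose $\mathrm{char}(k)=0$, and let $X$ be a family whose relative canonical bundle is semiample.
\begin{itemize}
\item[(a)] The image of $\Aut(X)\to\Aut(X_0)$ has finite index in the stabilizer of $\NS(X/A)_\Q$. In particular, it has finite index in $\Aut(X_0)$ if $\rk\NS(X/A)=\rk\NS(X_0)$.
\item[(b)] For every family $Y$ there is an integer $N$ such that
\[\Isom_A(X,Y)\to\Isom_{A_n}(X_n,Y_n)\]
is surjective for all $n\geq N$. In particular, if $X_n\cong Y_n$ for a single $n\geq N$, then $X\cong Y$.
\end{itemize}
\end{Theorem}

When $A$ is reduced it is enough that the canonical bundle of $X_0$ be semiample (Remark \ref{rem:siu}). Part (b) also holds for families equipped with Brauer classes (Theorem \ref{thm:brauer}). Part (a) shows that automorphism groups of minimal models can jump by an infinite index only along the Noether-Lefschetz locus:

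\begin{corollary}
\label{cor:global}
Let $\mathcal{X}\to S$ be a smooth projective morphism, where $S$ is a smooth connected variety over an algebraically closed field $k$ of characteristic zero. Assume that the fibers are connected with semiample canonical bundle. Let $b\in S(k)$ be such that $\mathcal{X}_b$ has the same Picard number as the geometric generic fiber. Then $\Aut(\mathcal{X}_b)$ has a subgroup of finite index, each element of which extends over an \'etale neighborhood of $b$.
\end{corollary}

Such points $b$ always exist, even for $k=\overline{\Q}$, by the theorem of Andr\'e \cite{Andre} (see \cite[Thm.\ 1.1]{MP}).

The case of Theorem \ref{main} with trivial canonical bundle is a consequence of the classical local Torelli theorem. For K3 surfaces, the variation of automorphism groups in families was studied by Oguiso \cite{Oguiso}. At the other extreme, $\Aut(X_0)$ is finite when $X_0$ is of general type. Then (a) is empty and (b) is a matter of Artin approximation; compare Wavrik's theorem \cite{Wavrik} for deformations of a fixed compact complex manifold. In the intermediate Kodaira dimensions the automorphism group can be large and local Torelli can fail. Our substitute for it is the following.

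\begin{Theorem}
\label{torelli}
Let $W$ be a smooth complex projective variety, let $m\geq2$ be such that $K_W^{m}$ is globally generated, and let $s\in H^0(W,K_W^m)$ have smooth divisor $D$. Let $Z\to W$ be the cyclic cover given by an $m$th root of $s$. If a first-order deformation of $(W,D)$ leaves the Hodge filtration on $H^*(Z,\C)$ constant, then it is trivial as a deformation of $W$.
\end{Theorem}

The idea of studying a family through the Hodge theory of such covers is not new. It is central to the work of Kawamata \cite{Kawamata}, Koll\'ar \cite{Kollar} and Viehweg-Zuo \cite{VZ}, and Deng \cite{Deng} proved a Torelli property for the Viehweg-Zuo construction at a general point of the base. For Theorem \ref{main} we need a statement about every tangent vector at a given point, with no assumption on the variation. It turns out that two classes on $Z$ suffice, namely the form $s^{1/m}$ and the pullback of an ample class. The proof uses the hard Lefschetz theorem twice (Section \ref{sec:torelli}).

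To deduce Theorem \ref{main} we adapt a familiar argument for K3 surfaces. The period of $s^{1/m}$ along the family lies in a polarized Hodge structure cut out by $\NS(X/A)$, and automorphisms act on this through a finite group. For (b) we combine this with the theorem of Kresch and Mathur.

In residue characteristic $p$, part (b) fails already for abelian surfaces (Example \ref{ex:abelian}). For finite residue fields the failure is measured by the jump of the automorphism group, just as the failure for gerbes is measured in \cite{KM} by the jump of the N\'eron-Severi group.

\begin{Theorem}
\label{mainp}
Suppose $k$ is finite and $X$ is a family. The following are equivalent:
\begin{itemize}
\item[(a)] The system of groups $(\Aut(X_n))$ is Mittag-Leffler.
\item[(b)] Every adic formal $A$-scheme $\mathfrak{Y}$ with $Y_n\cong X_n$ for all $n$ is isomorphic to the formal completion of $X$.
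\item[(c)] The image of $\Aut(X)\to\Aut(X_0)$ has finite index.
\end{itemize}
\end{Theorem}

Minimality cannot be omitted from Theorem \ref{main}: both parts fail for blown-up K3 surfaces over $\C[[t]]$ (Example \ref{ex:K3}). We have not been able to prove a birational version that would cover non-minimal varieties (Question \ref{q:bir}).

\section{Preliminaries}
\label{sec:prelim}

In this section and the next, $B$ is a local Artinian $\C$-algebra with residue field $\C$, and a subscript $0$ denotes reduction modulo its maximal ideal. A \emph{small extension} is a surjection $B'\to B$ of such algebras whose kernel $I$ is killed by the maximal ideal. We write $\ctr$ for contraction of vector fields with forms, and for the induced pairings in cohomology.

Let $W$ be smooth over $B$. Analytically $W$ is locally a product, so its holomorphic de Rham complex relative to $B$ resolves the constant sheaf $B$. We use this to identify its hypercohomology with
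\begin{equation}
\label{eqn.dR}
H^j(W_0,\C)\otimes B.
\end{equation}
The identification respects cup products and change of $B$, and a $B$-morphism $f$ acts on \eqref{eqn.dR} by $f_0^*\otimes1$.

If $W$ is projective, then the steps $F^p(W)$ of the Hodge filtration are direct summands of \eqref{eqn.dR}, compatible with change of $B$ \cite[Thm.\ 5.5]{Del68}. The de Rham Chern class of a line bundle $L$ on $W$ is, up to the usual constant, $c_1(L_0)\otimes1$. This class therefore lies in $F^1(W)$.

\begin{lemma}
\label{griffiths}
Let $B'\to B$ be a small extension with kernel $I$. Let $W'$ and $W''$ be smooth projective liftings of $W$ to $B'$, differing by $\xi\in H^1(W_0,T_{W_0})\otimes I$. Suppose $x\in H^j(W_0,\C)\otimes B'$ lies in both $F^p(W')$ and $F^p(W'')$, and let $\bar x$ be the image of $x_0$ in $H^{j-p}(W_0,\Omega^p)$. Then $\xi\ctr\bar x=0$ in $H^{j-p+1}(W_0,\Omega^{p-1})\otimes I$.
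\end{lemma}

\begin{proof}
The submodule $F^p$ defines a morphism from the deformation functor of $W_0$ to the completion of a Grassmannian. Such a morphism is compatible with the actions of the tangent spaces on liftings along a small extension \cite[2.17]{Schlessinger}. So $F^p(W')$ and $F^p(W'')$ differ by the image
\[\theta\in\Hom\bigl(F^p(W_0),H^j(W_0,\C)/F^p(W_0)\bigr)\otimes I\]
of $\xi$ under the differential of the period map. Since $x$ lies in both submodules, $\theta(x_0)=0$. By Griffiths' formula \cite{Griffiths}, $\theta(x_0)$ lies in $(F^{p-1}/F^p)\otimes I$ and equals $\pm\xi\ctr\bar x$.
\end{proof}

We need one result from \cite{KM}.

\begin{Theorem}[{Kresch-Mathur \cite[\S5, \S11]{KM}}]
\label{KMthm}
Let $X$ be proper over a complete local Noetherian ring of residue characteristic zero. Then $(\Pic(X_n))$ is Mittag-Leffler, with limit $\Pic(X)$. Consequently $\Pic(X_n)$ and $\Pic(X)$ have the same image in $\Pic(X_0)$ for all large $n$.
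\end{Theorem}

\begin{remark}
\label{rem:siu}
Suppose $A$ is reduced, $\mathrm{char}(k)=0$, and $K_{X_0}$ is semiample. Then $K_{X/A}$ is semiample. Indeed, $X$ is pulled back from a smooth projective morphism over a connected reduced $\Q$-scheme of finite type. The plurigenera of its fibers are constant \cite{Siu}, so by Grauert's theorem every pluricanonical section on $X_0$ extends to $X$. For suitable $m$ the base locus of $K_{X/A}^m$ therefore misses $X_0$, and so it is empty.
\end{remark}

\section{Pluricanonical covers}
\label{sec:covers}

Fix $m\geq2$. Let $W$ be smooth and projective over $B$, of relative dimension $d\geq1$, with relative canonical bundle $K$.

\begin{definition}
A section $s\in H^0(W,K^m)$ is \emph{smooth} if the zero scheme of $s_0$ is a smooth divisor, possibly empty. In that case the zero scheme $D$ of $s$ is smooth over $B$. The \emph{pluricanonical cover} $\pi\colon Z(W,s)\to W$ is the subscheme $\{v: v^m=s\}$ of the total space of $K$. The tautological section of $\pi^*K$ gives a relative $d$-form $\omega_s$ on $Z(W,s)$. Its class
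\[[\omega_s]\in H^d(Z(W_0,s_0),\C)\otimes B\]
is the \emph{period} of $s$.
\end{definition}

If $e$ is a local generator of $K$ and $s=fe^m$, then $Z=Z(W,s)$ is given by $w^m=f$, and $\omega_s=w\,\pi^*e$. Thus $Z$ is smooth and projective over $B$, although it may be disconnected. An isomorphism $\varphi\colon W\to W'$ lifts canonically to an isomorphism $\tilde\varphi\colon Z(W,s)\to Z(W',\varphi_*s)$, which matches the tautological forms. Hence
\begin{equation}
\label{eqn.funct}
[\omega_{\varphi_*s}]=(\tilde\varphi_{0*}\otimes1)[\omega_s].
\end{equation}

Suppose for the moment that $B=\C$, and put $M=K^m\cong\cO_W(D)$. A vector field $v$ tangent to $D$ lifts uniquely to $Z$, by the rule $v(w)=w\,v(f)/(mf)$. We write $\xi\mapsto\tilde\xi$ for the resulting map
\[H^1(W,T_W(-\log D))\to H^1(Z,T_Z).\]
Let $\mathcal{F}^p\subset\pi_*\Omega_Z^p$ be the direct summand on which $\mu_m$ acts as it does on $w$. Locally $\mathcal{F}^p=w\cdot\Omega^p_W(\log D)$; see \cite[\S3]{EV}. Since $e/f$ generates $\Omega_W^d(\log D)$, we have isomorphisms
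\begin{equation}
\label{eqn.iota}
\begin{aligned}
\iota\colon M&\xrightarrow{\sim}\mathcal{F}^d,& t&\mapsto(t/s)\,\omega_s,\\
\iota'\colon T_W(-\log D)\otimes M&\xrightarrow{\sim}\mathcal{F}^{d-1},& v\otimes t&\mapsto v\ctr\iota(t).
\end{aligned}
\end{equation}
In particular,
\begin{equation}
\label{eqn.contract}
\tilde\xi\ctr\omega_s=\iota'(s\,\xi).
\end{equation}

We return to a general $B$.

\begin{lemma}
\label{difference}
Let $B'\to B$ be a small extension with kernel $I$, and let $(W',s')$ and $(W'',s'')$ be two liftings of $(W,s)$, with $s$ smooth. Let
\[\xi\in H^1(W_0,T_{W_0}(-\log D_0))\otimes I\]
be the difference between the corresponding liftings of $(W,D)$. Then the liftings $Z(W',s')$ and $Z(W'',s'')$ of $Z(W,s)$ differ by $\tilde\xi$.
\end{lemma}

\begin{proof}
On an affine open cover, choose isomorphisms $\theta_i$ from $W'$ to $W''$ which reduce to the identity over $B$ and match the divisors. Their differences form a cocycle $(v_{ij})$ representing $\xi$. We have $\theta_i^*s''=(1+g_i)s'$ with $g_i\in I\cO_{W'}$. After scaling the fibers of $K$ by $1+g_i/m$, the map $\theta_i$ lifts to an isomorphism of the covers which reduces to the identity over $B$. The differences of these lifts are vector fields on $Z_0$ lying over the $v_{ij}$. As $\pi$ is generically \'etale, they are the canonical lifts of the $v_{ij}$.
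\end{proof}

\begin{lemma}
\label{periodinj}
Let $s,s'\in H^0(W,K^m)$ be smooth sections with $s_0=s'_0$. If $[\omega_s]=[\omega_{s'}]$, then $s=s'$.
\end{lemma}

\begin{proof}
By induction on the length of $B$ we may assume that $s\equiv s'$ modulo an ideal $I$ killed by the maximal ideal. Then $\delta=s'-s$ lies in $H^0(W_0,K_{W_0}^m)\otimes I$. Over $U=W\smallsetminus D$, multiplication by $1+\delta/(ms_0)$ is an isomorphism $Z(W,s)|_U\to Z(W,s')|_U$ which reduces to the identity. It pulls $\omega_{s'}$ back to $\omega_s+\iota(\delta)/m$. Therefore the class of $\iota(\delta)\in H^0(Z_0,\Omega^d)\otimes I$ vanishes in $H^d(\pi^{-1}(U_0),\C)\otimes I$. A nonzero holomorphic form on a smooth projective variety has nonzero class on every dense Zariski open subset \cite[3.2.13, 3.2.14]{Del71}. So $\delta=0$.
\end{proof}

\section{A Torelli theorem}
\label{sec:torelli}

In this section $W$ is a smooth complex projective variety of dimension $d$, the bundle $M=K^m$ is globally generated, and $s\in H^0(W,M)$ is smooth with divisor $D$. We fix an ample class $h\in H^1(W,\Omega^1_W)$ and write $T=T_W$.

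\begin{lemma}
\label{HL1}
Contraction with $h$ is a bijection
\[H^0(W,T(-\log D)\otimes M)\to H^1(W,M).\]
\end{lemma}

\begin{proof}
If $\alpha$ is a $1$-form, $v$ a vector field and $\eta$ a form of top degree, then
\begin{equation}
\label{eqn.top}
\alpha\wedge(v\ctr\eta)=\alpha(v)\,\eta.
\end{equation}
So under \eqref{eqn.iota} the map in question becomes, up to sign, the cup product $H^0(\mathcal{F}^{d-1})\to H^1(\mathcal{F}^d)$ with $\pi^*h$. This class is ample and $\mu_m$-invariant. Hence our map is a direct summand of the hard Lefschetz isomorphism $H^0(Z,\Omega^{d-1})\to H^1(Z,\Omega^d)$.
\end{proof}

\begin{lemma}
\label{HL2}
Contraction with $h|_D$ is an injection
\[H^0(D,T_D\otimes M)\to H^1(D,M|_D).\]
\end{lemma}

\begin{proof}
We may assume that $D$ is nonempty of dimension $e=d-1\geq1$. By adjunction $M|_D\cong\Omega_D^e\otimes K^{-1}$, and so $T_D\otimes M\cong\Omega_D^{e-1}\otimes K^{-1}$. By \eqref{eqn.top}, our map is, up to sign, the top row of the diagram
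\[
\begin{tikzcd}
H^0(D,\Omega_D^{e-1}\otimes K^{-1})\arrow[r,"h"]\arrow[d]&H^1(D,\Omega_D^e\otimes K^{-1})\arrow[d]\\
H^0(D',\Omega_{D'}^{e-1})\arrow[r,"\rho^*h"]&H^1(D',\Omega_{D'}^e).
\end{tikzcd}
\]
Here $\rho\colon D'\to D$ is the cover $\{v:v^m=s'\}$ in the total space of $K|_D$, for a general $s'\in H^0(W,M)$. It is smooth by Bertini's theorem, because $M$ is globally generated. The vertical maps are given by pullback, followed by multiplication by the tautological section of $\rho^*K$. The left one is injective, since $\rho$ is generically \'etale and this section is generically nonzero. The bottom map is bijective by hard Lefschetz. So the top map is injective.
\end{proof}

\begin{proposition}
\label{key}
Let $\xi\in H^1(W,T(-\log D))$, and let $\xi_W$ be its image in $H^1(W,T)$. Suppose that
\[\tilde\xi\ctr\omega_s=0\ \text{ in }H^1(Z,\Omega^{d-1})\qquad\text{and}\qquad\xi_W\ctr h=0\ \text{ in }H^2(W,\cO_W).\]
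Then $\xi_W=0$.
\end{proposition}

\begin{proof}
By \eqref{eqn.contract} the first hypothesis says that $s\,\xi=0$ in $H^1(T(-\log D)\otimes M)$. If $D$ is empty we are done. Otherwise consider the commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=15pt]
0\arrow[r]&T(-\log D)\arrow[r,"s"]\arrow[d]&T(-\log D)\otimes M\arrow[r]\arrow[d]&(T(-\log D)\otimes M)|_D\arrow[r]\arrow[d]&0\\
0\arrow[r]&T\arrow[r,"s"]&T\otimes M\arrow[r]&(T\otimes M)|_D\arrow[r]&0.
\end{tikzcd}
\]
The class $\xi$ is in the image of the connecting map of the top row, and the right vertical arrow factors through $T_D\otimes M$. Hence $\xi_W=\partial v$ for some $v\in H^0(D,T_D\otimes M)$, where $\partial$ is the connecting map of the bottom row.

Contraction with $h$ commutes, up to sign, with the connecting maps of the bottom row and of
\[0\to\cO_W\xrightarrow{s}M\to M|_D\to0.\]
So the image of $v\ctr h|_D\in H^1(D,M|_D)$ in $H^2(W,\cO_W)$ is $\pm\xi_W\ctr h=0$. It follows that $v\ctr h|_D$ is the restriction of a class in $H^1(W,M)$. By Lemma \ref{HL1} this class is $v'\ctr h$ for some $v'\in H^0(W,T(-\log D)\otimes M)$.

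Now $v'|_D$ is a section of $T_D\otimes M$, and $(v-v'|_D)\ctr h|_D=0$. Lemma \ref{HL2} gives $v=v'|_D$. Thus $v$ extends to a section of $T\otimes M$ on $W$, and $\xi_W=\partial v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
A first-order deformation of $(W,D)$ with class $\xi$ induces the deformation of $Z$ with class $\tilde\xi$. If the Hodge filtration is constant, Lemma \ref{griffiths} gives $\tilde\xi\ctr\omega_s=0$ and $\tilde\xi\ctr\pi^*h=0$. The latter class is $\pi^*(\xi_W\ctr h)$, and $\pi^*$ is injective on $H^2(W,\cO_W)$. Proposition \ref{key} applies.
\end{proof}

\section{Lifting results in characteristic zero}
\label{sec:lifting}

Let $X$ and $Y$ be families over $A$, with $K_{X/A}$ semiample and $\mathrm{char}(k)=0$. Choose $m\geq2$ so that $K_{X/A}^m$ is globally generated. By Bertini's theorem there is an $s\in H^0(X,K_{X/A}^m)$ such that $s_0$ has smooth divisor. Choose also finitely many line bundles on $X$, one of them ample, and finitely many on $Y$. Let $\Lambda_X\subset\NS(X_0)_\Q$ and $\Lambda_Y\subset\NS(Y_0)_\Q$ be the subspaces they span.

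\begin{definition}
An isomorphism $\varphi\colon X_0\to Y_0$ is \emph{admissible} if $\varphi_*\Lambda_X=\Lambda_Y$. It \emph{extends to order $n$} if it is the restriction of an $A_n$-isomorphism $X_n\to Y_n$. We write $G\subset\Aut(X_0)$ for the stabilizer of $\Lambda_X$.
\end{definition}

Until the proof of Theorem \ref{main} we assume that $k=\C$. The arguments use only the thickenings of the above data.

Let $\pi\colon Z_0\to X_0$ be the pluricanonical cover defined by $s_0$. We regard $\Lambda_X$ as a subspace of $H^2(X_0,\Q)$ and put
\[P=\{x\in H^d(Z_0,\Q): x\cup\pi^*\lambda=0\text{ for all }\lambda\in\Lambda_X\}.\]
Let $\varpi_n\in H^d(Z_0,\C)\otimes A_n$ be the period of $s|_{X_n}$. These periods are compatible as $n$ varies.

\begin{lemma}
\label{inP}
We have $\varpi_n\in P\otimes_\Q A_n$ for every $n$.
\end{lemma}

\begin{proof}
On the cover $Z(X_n,s)$ the period lies in $F^d$. For $\lambda\in\Lambda_X$ the class $\pi^*\lambda\otimes1$ lies in $F^1$, because $\Lambda_X$ is spanned by classes of line bundles that extend to $X_n$. The product lies in $F^{d+1}=0$.
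\end{proof}

An element $g\in G$ which fixes $s_0$ lifts to an automorphism $\tilde g$ of $Z_0$, and $\tilde g$ preserves $P$. Let $G^\circ$ be the group of those $g$ for which $\tilde g$ acts trivially on $P$.

\begin{lemma}
\label{finiteindex}
The subgroup $G^\circ$ has finite index in $G$.
\end{lemma}

\begin{proof}
The image of $\Aut(X_0)$ in $\mathrm{GL}(H^0(X_0,K_{X_0}^m))$ is finite, by the theorem of Nakamura, Ueno and Deligne \cite[Thm.\ 14.10]{Ueno}. So the stabilizer of $s_0$ has finite index in $G$.

The subspace $P$ is a Hodge substructure of $H^d(Z_0,\Q)$. Since $\Lambda_X$ contains an ample class and $\pi$ is finite, $P$ is contained in the primitive cohomology for an ample class on $Z_0$. It is therefore polarized by the cup product pairing, up to sign. The stabilizer of $s_0$ in $G$ preserves this pairing, the Hodge structure, and the lattice of integral classes in $P$. So it acts on $P$ through a finite group.
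\end{proof}

\begin{proposition}
\label{lift}
Let $\psi\colon X_0\to Y_0$ be an admissible isomorphism which extends to order $n+1$. Let $g\in G^\circ$ and $\varphi=\psi\circ g$. Then every extension $\varphi_n\colon X_n\to Y_n$ of $\varphi$ extends to an isomorphism $X_{n+1}\to Y_{n+1}$.
\end{proposition}

\begin{proof}
Choose an extension $\psi_{n+1}$ of $\psi$, and let $t=(\psi_{n+1})_*s$. This is a smooth section on $Y_{n+1}$, and $t_0=\psi_*s_0=\varphi_*s_0$. The maps $\tilde\varphi_*$ and $\tilde\psi_*$ agree on $P$. So by \eqref{eqn.funct} and Lemma \ref{inP},
\begin{equation}
\label{eqn.match}
[\omega_t]=\tilde\psi_*\varpi_{n+1}=\tilde\varphi_*\varpi_{n+1}.
\end{equation}
The section $(\varphi_n)_*s$ on $Y_n$ has period $\tilde\varphi_*\varpi_n$, which is also the period of $t|_{Y_n}$. Lemma \ref{periodinj} shows that $(\varphi_n)_*s=t|_{Y_n}$.

Thus $\varphi_n$ allows us to regard $(X_{n+1},s)$ and $(Y_{n+1},t)$ as two liftings of $(X_n,s)$. Let $I=\m^{n+1}/\m^{n+2}$, and let
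\[\xi\in H^1(X_0,T_{X_0}(-\log D_0))\otimes I\]
be the difference class of Lemma \ref{difference}. Its image $\xi_X\in H^1(X_0,T_{X_0})\otimes I$ is the obstruction to extending $\varphi_n$.

The two pluricanonical covers are liftings of $Z(X_n,s)$ which differ by $\tilde\xi$. By \eqref{eqn.match}, the class $\varpi_{n+1}$ lies in $F^d$ for both of them. Lemma \ref{griffiths} gives $\tilde\xi\ctr\omega_{s_0}=0$.

Let $h\in\Lambda_X$ be ample. Since $\varphi_*h\in\Lambda_Y$, the class $h\otimes1$ lies in $F^1$ for both of the liftings $X_{n+1}$ and $Y_{n+1}$ of $X_n$. Lemma \ref{griffiths} gives $\xi_X\ctr h=0$.

Applying Proposition \ref{key} to the components of $\xi$ with respect to a basis of $I$, we find that $\xi_X=0$.
\end{proof}

\begin{corollary}
\label{uniform}
There are integers $r$ and $N_0$ with the following properties.
\begin{enumerate}
\item Among any $r+1$ elements of $G$ there are two, say $g$ and $g'$, such that for every $n$, every extension of $g^{-1}g'$ to $X_n$ extends to $X_{n+1}$.
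\item If an admissible $\varphi\colon X_0\to Y_0$ extends to order $N_0$, then for every $n$, every extension of $\varphi$ to order $n$ extends to order $n+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $r=[G:G^\circ]$ and apply Proposition \ref{lift} with $Y=X$, $\Lambda_Y=\Lambda_X$ and $\psi=\mathrm{id}$.

For (2), note that the admissible isomorphisms fall into at most $r$ cosets $\psi G^\circ$. Call a coset \emph{bounded} if there is an order to which none of its members extends. Choose $N_0$ so that no member of a bounded coset extends to order $N_0$. If $\varphi$ extends to order $N_0$, then for every $n$ its coset has a member $\psi$ which extends to order $n+1$. Now apply Proposition \ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose the line bundles so that $\Lambda_X=\NS(X/A)_\Q$ and $\Lambda_Y=\NS(Y/A)_\Q$. We first check that Corollary \ref{uniform} holds for any $k$ of characteristic zero. Choose a coefficient field $k\subset A$. The systems $(A_n)$, $(X_n)$, $(Y_n)$, together with $s$ and the chosen line bundles, descend to a countable subfield $k_0\subset k$. Fix an embedding $k_0\subset\C$, and let $r$ and $N_0$ be the integers for the resulting systems over $\C$. Finitely many isomorphisms between thickenings are always defined over a finitely generated extension of $k_0$. The embedding of $k_0$ extends to this field, and then to any further finitely generated extension. Admissibility, and the vanishing of the obstruction to extending an isomorphism by one order, are unaffected by extension of the ground field. So the same $r$ and $N_0$ work over $k$.

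The image of $\Aut(X)$ lies in $G$. By Corollary \ref{uniform}(1) and \eqref{eqn.isom}, any $r+1$ elements of $G$ include two in the same coset of this image. This proves (a).

By Theorem \ref{KMthm} there is an $N\geq N_0$ such that $\Pic(X_N)$ and $\Pic(X)$ have the same image in $\Pic(X_0)$, and likewise for $Y$. Let $\varphi_n\colon X_n\to Y_n$ be an isomorphism with $n\geq N$. It identifies $\Pic(X_N)$ with $\Pic(Y_N)$, so its restriction to $X_0$ is admissible. By Corollary \ref{uniform}(2), $\varphi_n$ extends successively to all orders. By \eqref{eqn.isom} it extends to $X$. This proves (b).
\end{proof}

\begin{remark}
The finite index in (a) is unavoidable: a family of curves with trivial automorphism group may have a closed fiber with nontrivial automorphisms.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Let $A=\widehat{\cO}_{S,b}$, with fraction field $F$, and let $X=\mathcal{X}_A$. By smooth and proper base change, the Galois group of $F$ acts trivially on $\NS(X_{\overline F})_\Q$, and the specialization map $\NS(X_{\overline F})_\Q\to\NS(X_0)_\Q$ is injective. Taking norms, we see that every class in $\NS(X_{\overline F})$ has a nonzero multiple represented by a line bundle on $X_F$. This line bundle extends to $X$, since $X$ is regular. So the hypothesis on $b$ gives $\rk\NS(X/A)=\rk\NS(X_0)$.

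By Remark \ref{rem:siu} and Theorem \ref{main}(a), a subgroup of finite index in $\Aut(\mathcal{X}_b)$ extends over $A$. The automorphism scheme of $\mathcal{X}/S$ is locally of finite type. By Artin approximation \cite{Artin}, each element of this subgroup extends over an \'etale neighborhood of $b$.
\end{proof}

\section{Finite residue fields}
\label{sec:p}

The argument of this section is modeled on the classification, in topology, of spaces with the same $n$-type for all $n$. We use the following result of McGibbon and M{\o}ller \cite[Thm.\ 2]{MM}: for an inverse system $(G_n)$ of countable groups, the pointed set $\varprojlim^1G_n$ is trivial if $(G_n)$ is Mittag-Leffler, and is uncountable otherwise.

\begin{proof}[Proof of Theorem \ref{mainp}]
Let $G_n=\Aut(X_n)$. This group is countable, because $A_n$ is finite. A sequence $(g_n)\in\prod G_n$ defines a formal scheme with thickenings $X_n$ and transition maps
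\[X_n\xrightarrow{g_n}X_n\hookrightarrow X_{n+1}.\]
Every $\mathfrak{Y}$ as in (b) arises in this way. Two sequences give isomorphic formal schemes if and only if there are $h_n\in G_n$ with $g'_n=(h_{n+1}|_{X_n})\,g_n\,h_n^{-1}$ for all $n$. So the isomorphism classes are in bijection with $\varprojlim^1G_n$, and (a) is equivalent to (b).

The kernel of $G_{n+1}\to G_n$ is $H^0(X_0,T_{X_0})\otimes\m^{n+1}/\m^{n+2}$, which is finite. Its image is the stabilizer of $X_{n+1}$ in the set of isomorphism classes of liftings of $X_n$. This set is a torsor under $H^1(X_0,T_{X_0})\otimes\m^{n+1}/\m^{n+2}$, so it is finite too. Hence $G_n\to G_0$ has finite kernel, and its image $H_n$ has finite index.

Since the kernels are finite, $(G_n)$ is Mittag-Leffler if and only if the chain $(H_n)$ stabilizes. This happens if and only if $\bigcap H_n$ has finite index in $G_0$. Finally, an inverse limit of nonempty finite sets is nonempty, so $\bigcap H_n$ is the image of $\varprojlim G_n=\Aut(X)$. Thus (a) is equivalent to (c).
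\end{proof}

\section{Examples}
\label{sec:ex}

The two examples below show that neither the hypothesis on the characteristic nor the hypothesis on the canonical bundle can be dropped from Theorem \ref{main}(b).

\begin{Example}
\label{ex:abelian}
Let $k=\overline{\mathbb{F}}_p$, and let $A$ be $W(k)$ or $k[[t]]$. There are uncountably many pairwise non-isomorphic projective abelian surfaces over $A$ whose $n$th thickenings are isomorphic for every $n$.

Let $E$ be an ordinary elliptic curve over $k$. By Serre-Tate theory \cite[Thm.\ 2.1]{Katz}, formal deformations of $E\times E$ correspond to $2\times2$ matrices with entries in the $\Z_p$-module $1+\m$, which we write additively. The product polarization extends exactly when the matrix is symmetric. An element $g\in\mathrm{SL}_2(\Z)\subset\Aut(E\times E)$ acts on the matrices by conjugation with ${}^tg^{-1}$.

Fix $\tau\in1+\m$ of infinite order. For $R\in\mathrm{SO}_2(\Z_p)$ the matrix $R\,\mathrm{diag}(\tau,0)\,R^{-1}$ is symmetric, so it defines a projective abelian scheme $Y_R$ over $A$. The $n$th thickening of $Y_R$ depends only on $R$ modulo $p^n$, and $\mathrm{SL}_2(\Z)\to\mathrm{SL}_2(\Z/p^n)$ is surjective. So the $n$th thickenings of all the $Y_R$ are isomorphic. There are uncountably many such matrices. Only countably many give any one scheme, because the group of automorphisms of $E\times E$ fixing the origin is countable.
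\end{Example}

The next example uses automorphisms which are trivial near a point, in the spirit of the constructions of Lesieutre \cite{Les} and Dinh-Oguiso \cite{DO}.

\begin{Example}
\label{ex:K3}
There are families of blown-up K3 surfaces $X$ and $Y$ over $A=\C[[t]]$ such that $X_n\cong Y_n$ for all $n$, but whose geometric generic fibers are not isomorphic. Moreover $\NS(X/A)=\NS(X_0)$, the group $\Aut(X_0)$ is infinite, and $\Aut(X)$ is trivial.

\emph{The surface.} In the span of $1,x^2,y^2,x^2y^2$, let $V_0$ be the subspace vanishing at $(2,3)$ and $(3,1)$, and let $V_1$ be the subspace vanishing at $(1,2)$. Let $V_2$ be spanned by the three polynomials
\[\prod_{i\in\{1,2,3\}\smallsetminus\{l\}}(x-i)(y-i),\qquad l=1,2,3.\]
Regarded as systems of forms of bidegree $(2,2)$, these have the following base points. For $V_0$ they are $(\pm2,\pm3)$ and $(\pm3,\pm1)$. For $V_1$ they are $(\pm1,\pm2)$. For $V_2$ they are the six points $(i,j)$ with $i\neq j$ in $\{1,2,3\}$.

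For general $F_i\in V_i$, let $S\subset(\mathbb{P}^1)^3$ be the surface $F_0+zF_1+z^2F_2=0$. The base points of this system lie in $z=0$ over the base points of $V_0$, where $F_1\neq0$, and in $z=\infty$ over the base points of $V_2$, where $dF_2\neq0$. So $S$ is a smooth K3 surface by Bertini's theorem. Let $\sigma_1,\sigma_2,\sigma_3\in\Aut(S)$ be the covering involutions of the projections which forget $x,y,z$. Put $a=(\sigma_1\sigma_2)^2$ and $b=\sigma_3a\sigma_3$, and let $\Gamma=\langle a,b\rangle$.

\emph{A fixed point.} Modulo $z^2$ the equation of $S$ is even in $x$ and in $y$. So on the subscheme $z^2=0$ of $S$, the involutions $\sigma_1$ and $\sigma_2$ act by $x\mapsto-x$ and $y\mapsto-y$, and $a$ acts trivially. Choose a common zero of $F_0$ and $F_1$; then $F_2\neq0$ there. The point $o$ of $S$ above it has $z=0$ and is fixed by $\sigma_3$. Hence $\Gamma$ fixes $o$ and acts trivially on the tangent space at $o$. It follows that $\Gamma$ acts on each infinitesimal neighborhood of $o$ through a nilpotent group.

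\emph{A finite orbit.} Consider the points
\[q_1=(1,2,\infty),\quad q_2=(2,3,\infty),\quad q_3=(3,1,\infty),\quad q_4=(2,3,0),\quad q_5=(3,1,0)\]
of $S$. The involutions $\sigma_1,\sigma_2$ permute the six points $(i,j,\infty)$, and one reads off that $a$ permutes $q_1,q_2,q_3$ cyclically. It fixes $q_4$ and $q_5$, which lie in $z=0$. The involution $\sigma_3$ fixes $q_1$, exchanges $q_2$ with $q_4$, and exchanges $q_3$ with $q_5$. So $a$ and $b$ act as $3$-cycles with one point in common, and $\Gamma$ surjects onto the alternating group $\mathfrak{A}_5$. This group is perfect. Therefore, for every $n$, some $g_n\in\Gamma$ is trivial on the $n$th infinitesimal neighborhood of $o$ and sends $q_1$ to $q_2$.

\emph{The families.} Since $\Aut(S)$ is countable, there is an irreducible curve through $o$, smooth at $o$, which no nontrivial automorphism fixes pointwise. Let $\gamma\in S(A)$ parametrize it at $o$. Let $X$ be the blow-up of $S_A$ along the sections $\gamma$ and $q_1$, and let $Y$ be the blow-up along $\gamma$ and $q_2$. Then $g_n$ induces an isomorphism $X_n\to Y_n$.

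An isomorphism of geometric generic fibers would descend to an automorphism $g$ of their common minimal model. This $g$ is defined over $\C$, as $\Aut(S)$ is discrete. It would then fix $\gamma$ and send $q_1$ to $q_2$. The first condition forces $g=1$, which contradicts the second. The same argument shows that $\Aut(X)$ is trivial. On the other hand, $a$ has infinite order, because it is nontrivial and tangent to the identity at $o$. Its cube fixes $o$ and $q_1$, and so acts on $X_0$.
\end{Example}

In this example the generic fibers are birational, and the automorphisms of $X_0$ do extend as birational maps. This suggests the following.

\begin{Question}
\label{q:bir}
Suppose $\mathrm{char}(k)=0$, the ring $A$ is a discrete valuation ring, and $X_0$ has non-negative Kodaira dimension. If $X_n\cong Y_n$ for all $n$, are the generic fibers of $X$ and $Y$ birational?
\end{Question}

\section{Formal GAGA for gerbes over minimal models}
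\label{sec:brauer}

Write $\mathrm{Br}'(X)=H^2(X,\mathbb{G}_m)_{\mathrm{tors}}$. We end by showing that a minimal model and a Brauer class on it are determined together by their thickenings.

\begin{Theorem}
\label{thm:brauer}
Let $X$ and $Y$ be as in Theorem \ref{main}. There is an integer $N$ with the following property. Let $\alpha\in\mathrm{Br}'(X)$, $\beta\in\mathrm{Br}'(Y)$ and $n\geq N$, and let $\varphi_n\colon X_n\to Y_n$ be an isomorphism with $\varphi_n^*(\beta|_{Y_n})=\alpha|_{X_n}$. Then $\varphi_n$ extends to an isomorphism $\varphi\colon X\to Y$ with $\varphi^*\beta=\alpha$.
\end{Theorem}

\begin{proof}
Take $N$ as in Theorem \ref{main}(b), and large enough that $\Pic(X_N)$ and $\Pic(X)$ have the same image in $\Pic(X_0)$. Let $\varphi$ be any extension of $\varphi_n$. The class $\gamma=\varphi^*\beta-\alpha$ is killed by some $\ell>0$, so it lifts to a class $\tilde\gamma\in H^2(X,\mu_\ell)$. Since $\gamma$ vanishes on $X_n$, we have $\tilde\gamma|_{X_n}=c_1(L_n)$ for a line bundle $L_n$ on $X_n$. Choose $L\in\Pic(X)$ with $L|_{X_0}\cong L_n|_{X_0}$. Then $\tilde\gamma$ and $c_1(L)$ agree on $X_0$. By proper base change they are equal, and so $\gamma=0$.
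\end{proof}

\end{document}
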